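\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithmicx,algorithm}
\usepackage{algpseudocode}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dbf}{\mathit{dbf}}
\newcommand{\ff}{\mathit{ffdbf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Optimal Speedup Factor of Partitioned EDF for Sporadic Tasks with Constrained Deadlines Is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partitioned scheduling binds each recurrent task to one processor. Its speedup factor measures how much faster the processors must run to make up for the loss of migration. For constrained-deadline sporadic tasks on $m$ identical processors under EDF, Baruah and Fisher proved the bound $3-1/m$ in 2005. Successive analyses of their algorithm lowered it to $2.6322-1/m$, $2.5556-1/m$ and $2.5380-1/m$, but that approach cannot go below $2.5$. In this paper, we determine the optimal factor over all partitioning algorithms. Every constrained-deadline task set that is feasible with migration on $m$ unit-speed processors can be partitioned, in polynomial time, on $m$ processors of speed $2$. No smaller constant works for all $m$, whatever the running time. For arbitrary deadlines, we improve the bound $3-1/m$ to $(3+\sqrt5)/2<2.6181$ for all $m\ge3$.
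\end{abstract}

\section{Introduction}

A real-time system runs finitely many tasks, each of which releases an unending sequence of jobs with deadlines. On a multiprocessor, the designer must decide whether jobs may move between processors. Global scheduling allows this freely. Partitioned scheduling fixes one processor for each task, and each processor then runs a uniprocessor policy such as earliest-deadline-first (EDF). The second option is much simpler to implement, but it cannot schedule every feasible task set. This paper asks exactly how much is lost.

Exact answers for a given task set are out of reach. Partitioning contains bin packing, and checking even one processor is coNP-hard when deadlines are constrained, that is, no larger than periods \cite{ER10}. Algorithms are therefore compared by their \emph{speedup factor} \cite{KP00}. An algorithm has speedup factor at most $s$ if it succeeds on $m$ processors of speed $s$ whenever some schedule, possibly with migration, meets all deadlines on $m$ processors of speed one. For global EDF this factor is $2-1/m$ \cite{PSTW02}, and a schedulability test comes arbitrarily close to it \cite{BMS12}.

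The partitioned case has remained open. Baruah and Fisher \cite{BF05} introduced deadline-monotonic partitioning and proved the bound $3-1/m$ for constrained deadlines. Chen and Chakraborty \cite{CC11} lowered it to $2.6322-1/m$, and proved $3-1/m$ for arbitrary deadlines. Han, Zhao, Guo and Liu \cite{HZGL18} reached $2.5556-1/m$ for constrained deadlines. Liu, Chen, Han, Sun and Guo \cite{LCHSG21} then obtained $2.5380-1/m$, the best published bound that we know of.

All these bounds for constrained deadlines have the form $1+\rho-1/m$, where $\rho$ is the worst-case error of a linear approximation of the demand bound function. Since $\rho>1.5026$ \cite{LCHSG21}, this line of analysis is nearly exhausted. The asymptotic lower bound $2.5$ in \cite{CC11}, however, concerns deadline-monotonic partitioning only. The lower bound known for all algorithms is $2-2/(m+1)$.

Two other lines of work are close to our question. The approximation schemes in \cite{CC12,BRSVZ14} restrict the range of the deadlines and compete with the best \emph{partition}, so they do not bound the cost of forbidding migration. Megow and Zondervan \cite{MZ26} recently proved that any set of \emph{jobs} feasible on $m$ processors can be scheduled without migration on $2m-1$ processors, and hence on $m$ processors of speed $2$. They point out that this gives no guarantee for task partitioning, because jobs of one task may be sent to different processors. Our proof does not use their method.

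We make three contributions.
\begin{enumerate}
\item We give a polynomial-time partitioning algorithm with speedup factor $2$ for constrained deadlines (Theorem~\ref{th:main}). This is the best constant for any algorithm (Theorem~\ref{th:opt}). Asymptotically in $m$, partitioned EDF thus has the same speedup factor as global EDF.
\item We develop a way to test a processor by averaging its demand over a window (Lemmas~\ref{lem:light}--\ref{lem:move}). Tasks are taken in order of laxity, which makes the relevant demand subadditive. When the tests find no place for the next task, they identify an earlier task that can safely be relocated. The same averaging gives the factor $(3+\sqrt5)/2$ for arbitrary deadlines (Theorem~\ref{th:arb}).
\item We show that extra processors cannot replace extra speed. Task sets feasible on two processors may need arbitrarily many unit-speed processors when partitioned (Theorem~\ref{th:machines}). So the bound $2m-1$ of \cite{MZ26} has no analogue for tasks.
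\end{enumerate}

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:uni} studies when one processor can take one more task. Section~\ref{sec:multi} presents the algorithm and proves the theorems, and Section~\ref{sec:con} lists what remains open.

\section{System Model and Preliminaries}\label{sec:pre}

Let $\tau$ be a set of $n$ sporadic tasks. Task $\tau_j=(e_j,d_j,p_j)$ releases jobs at least $p_j$ time units apart, and each job needs up to $e_j$ units of execution within $d_j$ time units of its release. Jobs are preemptive, and a task occupies at most one processor at a time. We therefore assume $0<e_j\le\min\{d_j,p_j\}$. The set $\tau$ is \emph{feasible} on $m$ processors if every legal release sequence has a schedule, with migration allowed, that meets all deadlines at unit speed.

Except in Theorem~\ref{th:arb}, all tasks are constrained-deadline: $d_j\le p_j$. Write $x^+=\max\{x,0\}$ and
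\[
u_j=\frac{e_j}{p_j},\qquad \ell_j=d_j-e_j,\qquad b_j=e_j-u_jd_j .
\]
Here $u_j$ is the utilization and $\ell_j$ is the \emph{laxity}. Constrained deadlines give $b_j\ge0$. For $t,y\ge0$ define
\begin{align*}
\dbf(\tau_j,t)&=e_j\big(\lfloor (t-d_j)/p_j\rfloor+1\big)^+,\\
w_j(y)&=\textstyle\sum_{k\ge0}\min\{e_j,(y-kp_j)^+\},\\
\ff(\tau_j,t)&=w_j\big((t-\ell_j)^+\big).
\end{align*}
The first is the demand bound function \cite{BMR90}. The last is the maxmin, or forced-forward, demand bound function \cite{BC06,BBMS10}. We extend these quantities to a set $S$ by summation, and write $u_S$, $b_S$, $w_S$, $\dbf(S,t)$ and $\ff(S,t)$.

EDF schedules $S$ on one processor of speed $s$ if and only if $\dbf(S,t)\le st$ for all $t\ge0$ \cite{BMR90}. We call $S$ \emph{safe} if this holds with $s=2$. Subsets of safe sets are safe.

\begin{lemma}\label{lem:w}
The function $w_j$ is nondecreasing, and for $x,y,t\ge0$,
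\begin{gather*}
w_j(x+y)\le w_j(x)+w_j(y),\\
\max\{u_jy,\min\{y,e_j\}\}\le w_j(y)\le\min\{y,e_j\lceil y/p_j\rceil\},\\
\dbf(\tau_j,t)\le\ff(\tau_j,t)\le w_j(t).
\end{gather*}
If $d_j\le p_j$, then also
\[
\dbf(\tau_j,t)\le\min\{u_jt+b_j,\ e_j\lfloor t/d_j\rfloor\}.
\]
\end{lemma}
\begin{IEEEproof}
For an integer $k\ge0$ and $0\le r<p_j$, we have $w_j(kp_j+r)=ke_j+\min\{r,e_j\}$. So $w_j(y)$ is the measure of the part of $\bigcup_{k\ge0}[kp_j,kp_j+e_j]$ lying in $[0,y]$, and no interval of length $y$ contains more of this set. This gives subadditivity. The other inequalities can be read off the formulas.
\end{IEEEproof}

We use Lemma~\ref{lem:w} without further mention. The only consequence of feasibility that we need is the following known condition \cite{BC06,BBMS10}.

\begin{lemma}\label{lem:nec}
If $\tau$ is feasible on $m$ processors, then
\begin{equation}\label{eq:nec}
\ff(\tau,t)\le mt\quad\text{for all }t\ge0.
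\end{equation}
\end{lemma}
\begin{IEEEproof}
Let each task release jobs at times $0,p_j,2p_j,\dots$. By time $t$, the job released at $kp_j$ must have received at least $\min\{e_j,(t-kp_j-\ell_j)^+\}$ units. These amounts sum to $\ff(\tau,t)$.
\end{IEEEproof}

\section{Admission Tests for the Uniprocessor Case}\label{sec:uni}

Throughout this section we fix a task $\tau_*=(e,d,p)$ that is waiting to be assigned, and put
\[
\ell=d-e,\qquad M=d+\ell=e+2\ell .
\]
The letter $S$ always denotes a safe set whose tasks have laxity at most $\ell$. We say that $S$ \emph{accepts} $\tau_*$ if $S\cup\{\tau_*\}$ is safe. Let
\[
\varphi_S(y)=\ff(S,\ell+y)\qquad(y\ge0).
\]
We measure $S$ by three quantities, the last of which is used only when $\ell>0$:
\begin{gather*}
\alpha(S)=\frac2e\int_0^e\varphi_S(y)\,dy,\qquad \beta(S)=\varphi_S(d),\\
\gamma(S)=\frac1{2\ell}\int_e^{e+2\ell}\varphi_S(y)\,dy .
\end{gather*}
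All three are additive over tasks, and all three would equal $M$ if $\ff(S,t)$ were equal to $t$. By Lemma~\ref{lem:nec}, each of them will therefore be below $M$ on some processor.

The plan is as follows. Lemmas~\ref{lem:sub}--\ref{lem:avg} are tools. Lemma~\ref{lem:light} shows that $\gamma$ alone finds a processor when $e\le2\ell$. When $e>2\ell$, we mix $\alpha$ and $\beta$ with a weight that depends on the current assignment. Lemma~\ref{lem:low} shows that a processor with a small mixture accepts $\tau_*$ if its $\beta$ is small. If its $\beta$ is large, then it either accepts $\tau_*$ (Lemma~\ref{lem:alpha}) or can take over a task from another processor (Lemma~\ref{lem:move}).

\begin{lemma}\label{lem:sub}
The function $\varphi_S$ is nondecreasing and $w_S\le\varphi_S$. For $x,y\ge0$,
\[
\varphi_S(x+y)\le\varphi_S(x)+w_S(y)\le\varphi_S(x)+\varphi_S(y).
\]
\end{lemma}
\begin{IEEEproof}
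We have $\varphi_S(y)=\sum_{\tau_j\in S}w_j(y+\ell-\ell_j)$, and every shift $\ell-\ell_j$ is nonnegative. Apply Lemma~\ref{lem:w}.
\end{IEEEproof}

\begin{lemma}\label{lem:reject}
If $S$ does not accept $\tau_*$, then there are an integer $q\ge1$ and a number $r\in[0,d)$ such that
\begin{equation}\label{eq:rej}
\varphi_S(qd+r-\ell)>qM+2r .
\end{equation}
They can be chosen so that either $q=1$ or
\begin{equation}\label{eq:rej2}
u_Sd+b_S/2>M .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $t$ with $\dbf(S,t)+\dbf(\tau_*,t)>2t$. Since $S$ is safe, $t\ge d$. Write $t=qd+r$. Then $\dbf(\tau_*,t)\le qe$, so $\dbf(S,t)>2t-qe=qM+2r$. This gives (\ref{eq:rej}).

Since $M\le2d$, we also get $u_St+b_S>qM+2r\ge Mt/d$. If $q\ge2$, multiplying by $d/t\le1/2$ gives (\ref{eq:rej2}).
\end{IEEEproof}

The next lemma collects elementary inequalities of Hermite--Hadamard type for subadditive functions.

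\begin{lemma}\label{lem:avg}
Let $\varphi\ge0$ be nondecreasing and subadditive on $[0,\infty)$. For $0\le x\le x'$,
\begin{equation}\label{eq:pair}
2\int_x^{x'}\varphi\ge(x'-x)\,\varphi(x+x').
\end{equation}
If $Y>0$ and $a=\frac2Y\int_0^Y\varphi$, then
\begin{equation}\label{eq:avg}
\varphi(y)\le
\begin{cases}
\frac a2\,(1+y/Y), & 0\le y\le Y,\\
a\,y/Y, & y\ge Y.
\end{cases}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Integrating $\varphi(y)+\varphi(x+x'-y)\ge\varphi(x+x')$ over $[x,x']$ gives (\ref{eq:pair}).

Let $0\le y\le Y$, and split $\int_0^Y\varphi$ at $y$. Applying (\ref{eq:pair}) to the first part and monotonicity to the second gives $aY\ge(2Y-y)\varphi(y)$. This implies the first line of (\ref{eq:avg}), because $(Y+y)(2Y-y)\ge2Y^2$. In particular $\varphi(Y)\le a$, so $\varphi(y)\ge\varphi(Y+y)-a$.

Applying (\ref{eq:pair}) to both parts instead gives
\[
aY\ge y\varphi(y)+(Y-y)\varphi(Y+y)\ge Y\varphi(Y+y)-ay .
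\]
This proves the second line on $[Y,2Y]$. It extends to all larger arguments by $\varphi(x+Y)\le\varphi(x)+a$.
\end{IEEEproof}

We can now handle tasks whose laxity is at least half their execution time.

\begin{lemma}\label{lem:light}
If $e\le2\ell$ and $\gamma(S)\le M$, then $S$ accepts $\tau_*$.
\end{lemma}
\begin{IEEEproof}
Write $\varphi=\varphi_S$ and $\gamma=\gamma(S)$, and note that $M\le4\ell$. By (\ref{eq:pair}), $\varphi(2d)\le2\gamma\le2M$. Hence $\varphi(y+2d)\le\varphi(y)+2M$ for all $y$, and it suffices to rule out (\ref{eq:rej}) for $q=1$ and $q=2$.

\textbf{Case 1}: $q=1$. We must show $\varphi(e+r)\le M+2r$. If $r>2\ell$, then $\varphi(e+r)\le\varphi(2d)\le2M\le M+2r$. If $r\le2\ell$, split the integral defining $\gamma$ at $e+r$ to get
\begin{align*}
2\ell\gamma&\ge\tfrac r2\,\varphi(2e+r)+(2\ell-r)\varphi(e+r)\\
&\ge(2\ell-\tfrac r2)\,\varphi(e+r).
\end{align*}
Thus $\varphi(e+r)\le M+Mr/(4\ell-r)\le M+2r$.

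\textbf{Case 2}: $q=2$. Put $z=r-\ell<e$ and $F=\varphi(2d+z)$. If $z\le0$, then $F\le2M$. Otherwise $F\le\varphi(2d)+\varphi(z)\le2\gamma+\varphi(e)$. Splitting the integral at $e+z$ and applying (\ref{eq:pair}) to the second part gives
\[
2\ell\gamma\ge z(F-2\gamma)+(\ell-\tfrac z2)F .
\]
Therefore
\[
F\le2\gamma+\frac{2\gamma z}{2\ell+z}\le2M+\frac{8\ell z}{2\ell+z}\le2M+2r,
\]
where the last step uses $8\ell z\le(2\ell+z)(2\ell+2z)$.
\end{IEEEproof}

For the rest of this section we assume $e>2\ell$, so that $M<2e$.

\begin{lemma}\label{lem:alpha}
If $\alpha(S)\le M$ and $u_Sd+b_S/2\le M$, then $S$ accepts $\tau_*$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:avg}), $\varphi_S(e+r)\le M(e+r)/e\le M+2r$ for all $r\ge0$. So neither alternative of Lemma~\ref{lem:reject} can hold.
\end{IEEEproof}

To compare the mixture with (\ref{eq:rej2}), we bound it from below one task at a time. The bound has no error term if the execution time of the task is at most $\eps e$.

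\begin{lemma}\label{lem:mix}
Let $\ell_j\le\ell$, $\eps>0$ and $\eps e\ge\ell$. Then
\begin{align*}
\alpha(\tau_j)+\eps\beta(\tau_j)\ge{}&(1+\eps)u_jd+b_j\\
&-\frac{(1-u_j)\big((e_j-\eps e)^+\big)^2}{4e}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Put $\sigma=\ell-\ell_j$ and $\pi=(1-u_j)e_j=b_j+u_j\ell_j$. For $t\ge\ell_j$, let
\[
\omega(t)=u_jt+b_j-\ff(\tau_j,t).
\]
This is a triangular wave. On each \emph{falling piece} $[\ell_j+kp_j,\,d_j+kp_j]$ it decreases from $\pi$ to $0$ with slope $-(1-u_j)$. On the \emph{rising piece} that follows, it returns to $\pi$ with slope $u_j$.

Let $\Omega(t)=\int_{\ell_j}^t(2\omega-\pi)$. Suppose $t$ is at distances $y$ and $y'$ from the left and right ends of its piece. Then $\Omega(t)=(1-u_j)yy'$ on a falling piece, and $\Omega(t)=-u_jyy'$ on a rising piece. Direct integration gives
\[
\alpha(\tau_j)=u_jd+b_j+u_j\sigma-\frac{\Omega(d)-\Omega(\ell)}{e}.
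\]

We claim that $\Omega(d)-\Omega(\ell)\le u_j\sigma e+\Omega(d)^+$. This is clear if $\Omega(\ell)\ge0$. Otherwise $\ell$ lies in a rising piece, at distances $y\le\sigma$ and $y'$ from its ends. If $y'\le e$, then $-\Omega(\ell)\le u_j\sigma e$. If $y'>e$, then $d$ lies in the same piece, and $\Omega(d)-\Omega(\ell)=u_je(y-y'+e)\le u_j\sigma e$. The claim follows, and hence
\[
\alpha(\tau_j)\ge u_jd+b_j-\Omega(d)^+/e .
\]

Next, put $B=\beta(\tau_j)-u_jd$. Then
\[
B=u_j\ell+b_j-\omega(d+\ell)\ge\pi-\omega(d+\ell)\ge0 .
\]
It remains to bound $\Omega(d)^+/e-\eps B$ by the error term in the statement. There is nothing to prove if $\Omega(d)\le0$. So let $d$ lie in a falling piece, at distances $y$ and $y'=e_j-y$ from its ends.

\textbf{Case 1}: $y'\ge\ell$. Then $B\ge\pi-\omega(d)=(1-u_j)y$, so
\[
\Omega(d)/e-\eps B\le(1-u_j)\,y\,(e_j-\eps e-y)/e .
\]
Maximizing over $y\ge0$ gives the error term.

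\textbf{Case 2}: $y'<\ell$. Since $\omega(d+y')=0$, we have $\omega(d+\ell)\le u_j(\ell-y')$, and so $B\ge b_j+u_jy'$. Therefore
\[
\Omega(d)\le\pi y'\le(b_j+u_j\ell)y'\le\ell B\le\eps eB .
\]
This completes the proof.
\end{IEEEproof}

The weight of the mixture will be governed by
\[
c(S)=\min\{w_j(d):\tau_j\in S,\ d_j>\ell\},
\]
with $c(S)=\infty$ if $S$ has no such task. The next lemma says that a set with small $\beta$ can reject $\tau_*$ only if it contains a small task and has a large $\alpha$.

\begin{lemma}\label{lem:low}
Suppose that $\beta(S)<M$ and that $S$ does not accept $\tau_*$. Then $c(S)<e/2$. Moreover,
\[
\alpha(S)+\eps\beta(S)>(1+\eps)M
\]
whenever $0\le\eps\le\min\{1,(c(S)+4\ell)/e\}$.
\end{lemma}
\begin{IEEEproof}
Write $\varphi=\varphi_S$, $c=c(S)$ and $\Delta=M-\beta(S)>0$. The second assertion is $\alpha(S)-M>\eps\Delta$.

Take $q$ and $r$ from Lemma~\ref{lem:reject}. Since $\varphi(qd)\le q\beta(S)<qM$, we must have $r>\ell$. Put $z=r-\ell\in(0,e)$. Lemma~\ref{lem:sub} gives $\varphi(qd+z)\le q\beta(S)+w_S(z)$, so (\ref{eq:rej}) implies
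\begin{equation}\label{eq:burst}
w_S(z)>2r+\Delta=2z+2\ell+\Delta .
\end{equation}

Let $Q$ consist of the tasks of $S$ with $d_j\le\ell$, and let $k=|S\setminus Q|$. For $\tau_j\in Q$,
\[
w_j(z)\le e_j\lceil z/p_j\rceil\le\dbf(\tau_j,z+d_j)\le\dbf(\tau_j,r).
\]
As $S$ is safe, $w_Q(z)\le2r$. Every other task contributes at most $z$ to $w_S(z)$. Thus (\ref{eq:burst}) gives
\begin{equation}\label{eq:count}
\Delta<kz ,
\end{equation}
and in particular $k\ge1$. Each task outside $Q$ has $w_j(d)-w_j(z)\ge(c-z)^+$. Hence
\[
M-\Delta\ge w_S(d)\ge w_S(z)+k(c-z)^+ ,
\]
which together with (\ref{eq:burst}) yields
\begin{equation}\label{eq:room}
k(c-z)^++2z+2\Delta<e .
\end{equation}

If $k\ge2$, then (\ref{eq:room}) shows $2c<e$. If $k=1$, then $w_Q(z)>z+2\ell$ by (\ref{eq:burst}). On the other hand,
\[
w_Q(z)\le\sum_{\tau_j\in Q}e_j+u_Qz\le\dbf(S,\ell)+u_Qz\le2\ell+u_Qz .
\]
So $u_Q>1$, and $c=w_S(d)-w_Q(d)<M-d=\ell<e/2$. This proves the first assertion. For the second, we follow the alternatives of Lemma~\ref{lem:reject}.

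\textbf{Case 1}: (\ref{eq:rej2}) holds. No task of $S$ has $e_j>e$. Indeed, such a task would have $w_j(d)-w_j(z)\ge e-z$, and (\ref{eq:burst}) would give $w_S(d)>M$. So Lemma~\ref{lem:mix} with weight $1$ has no error term, and
\[
\alpha(S)+\beta(S)\ge2u_Sd+b_S>2M .
\]
That is, $\alpha(S)-M>\Delta\ge\eps\Delta$.

\textbf{Case 2}: $q=1$. By (\ref{eq:room}), $r<e/2+\ell<e$. Split $\int_0^e\varphi$ at $z$ and $r$. Apply (\ref{eq:pair}) to the two outer parts and monotonicity to the middle part, and then use (\ref{eq:rej}) and (\ref{eq:burst}):
\begin{align*}
e\,\alpha(S)&\ge(z+2\ell)\varphi(z)+(e-r)\varphi(e+r)\\
&>(r+\ell)(2r+\Delta)+(e-r)(M+2r)\\
&=eM+er+(z+2\ell)\Delta .
\end{align*}
By (\ref{eq:room}) and (\ref{eq:count}),
\[
er=ez+e\ell\ge kz(c-z)^++2\Delta\ell\ge\Delta(c-z+2\ell).
\]
Combining the two estimates, $e(\alpha(S)-M)>\Delta(c+4\ell)\ge\eps e\Delta$.
\end{IEEEproof}

The last lemma covers the remaining situation, in which the mixture is small but Lemma~\ref{lem:alpha} does not apply. The set then contains a long task, and the load before that task's deadline is light enough to admit a shorter one.

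\begin{lemma}\label{lem:move}
Let $\tau_j\notin S$ satisfy $d_j>\ell$ and $c:=w_j(d)<e/2$, and let $\eps=\min\{1,(c+4\ell)/e\}$. Suppose that $\beta(S)\ge M$, that $u_Sd+b_S/2>M$, and that
\begin{equation}\label{eq:small}
\alpha(S)+\eps\beta(S)<(1+\eps)M .
\end{equation}
Then $S\cup\{\tau_j\}$ is safe.
\end{lemma}
\begin{IEEEproof}
The hypotheses give $\alpha(S)<M$ and $\eps e\ge2\ell$. Since $\dbf(\tau_j,t)=0$ for $t\le\ell$, we only need to consider $t>\ell$. We have
\begin{equation}\label{eq:j}
\dbf(\tau_j,t)\le w_j(t)\le\min\{t,\ c\lceil t/d\rceil\}.
\end{equation}

Let $\tau_o$ be a task of $S$ with the largest execution time $h=e_o$, and let $R=S\setminus\{\tau_o\}$. If $h\le\eps e$, then Lemma~\ref{lem:mix} gives
\begin{align*}
\alpha(S)+\eps\beta(S)&\ge(1+\eps)u_Sd+b_S\\
&\ge(1+\eps)(u_Sd+b_S/2)>(1+\eps)M,
\end{align*}
contrary to (\ref{eq:small}). So $h>\eps e$.

\textbf{Case 1}: $h>e$. Put $\sigma=\ell-\ell_o\in[0,\ell]$. Then $\ff(\tau_o,\ell+y)\ge\min\{y+\sigma,e\}$. Hence $\alpha(\tau_o)\ge e+2\sigma-\sigma^2/e\ge e+\sigma$ and $\beta(\tau_o)\ge e$. It follows that
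\begin{gather}
\alpha(R)<2\ell-\sigma=\ell+\ell_o,\label{eq:R1}\\
\alpha(R)+\eps\beta(R)<2\ell(1+\eps)-\sigma.\label{eq:R2}
\end{gather}
As $\alpha(R)<2\ell<e$, (\ref{eq:avg}) shows $\varphi_R(y)\le\ell+y$ for all $y\ge0$. So for $\ell<t<d_o$ we have $\dbf(S,t)=\dbf(R,t)\le t$, and (\ref{eq:j}) suffices.

Now let $t\ge d_o$, so that $t>e$ and $\dbf(\tau_o,t)\le t-\ell_o$. It is enough to show that
\[
D(t):=\dbf(R,t)+\dbf(\tau_j,t)\le t+\ell_o .
\]

If $t\le d$, then $\dbf(R,t)\le\varphi_R(e)\le\alpha(R)$. So $D(t)\le\ell+\ell_o+c\le e+\ell_o\le t+\ell_o$.

If $d<t\le2d$, then (\ref{eq:avg}) and (\ref{eq:R1}) give
\[
\dbf(R,t)\le\alpha(R)\frac{t-\ell}e\le\alpha(R)+t-d\le t+\ell_o-e ,
\]
while $\dbf(\tau_j,t)\le2c<e$.

Finally, let $t>2d$. Every $\tau_k\in R$ has $\min\{e,e_k\}\le\varphi_R(e)<2\ell$, and hence $e_k<2\ell\le\eps e$. Lemma~\ref{lem:mix} and (\ref{eq:R2}) give
\[
(1+\eps)u_Rd+b_R<2\ell(1+\eps)-\sigma .
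\]
Multiplying by $t/((1+\eps)d)\ge1$, we get $\dbf(R,t)\le u_Rt+b_R\le2\ell t/d-\sigma$. With (\ref{eq:j}) and $c<e/2$,
\begin{align*}
D(t)&\le\frac{2\ell t}d-\sigma+\frac e2+\frac{et}{2d}\\
&=t+\ell_o-\frac{(e-2\ell)(t-d)}{2d}\le t+\ell_o .
\end{align*}

\textbf{Case 2}: $\eps e<h\le e$. Here $\eps<1$, so $\eps e=c+4\ell$. Write $u=u_S$ and $b=b_S$, and put
\[
\lambda=\ell/e<1/4,\qquad \eta=h/e\in(4\lambda,1],\qquad \xi=\eta-\eps .
\]
Note that $0<\xi\le1$ and $\xi<\eta-4\lambda$. For every $\tau_k\in S$, the number $(e_k-\eps e)^+$ is at most $(1-\eps)e_k$ and at most $\xi e$. Also $(1-u_k)e_k=b_k+u_k\ell_k\le b_k+u_k\ell$. So the error terms in Lemma~\ref{lem:mix} add up to at most
\[
E=(1-\eps)\,\xi\,(b+u\ell)/4,
\]
and (\ref{eq:small}) gives
\begin{equation}\label{eq:E}
(1+\eps)ud+b-E<(1+\eps)M .
\end{equation}
Substituting $M<ud+b/2$ yields $(1-\eps)b/2<E$. Thus $2b<\xi(b+u\ell)\le b+\xi u\ell$, so $b<\xi u\ell$. In particular $\ell>0$. Since $E\le b+u\ell/4$, (\ref{eq:E}) also yields $ud<M+u\ell/4$, so $u<(d+\ell)/(d-\ell/4)$. Altogether,
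\begin{equation}\label{eq:ub}
u<1+\tfrac54\lambda,\qquad \frac b\ell<(\eta-4\lambda)\big(1+\tfrac54\lambda\big).
\end{equation}
We check three ranges of $t$.

First let $\ell<t<d_o$. From $(1-u_o)h\le b_o+\ell$ and $h>\ell$, we obtain
\begin{align*}
u_R+\frac{b_R}\ell&=(u-1)+(1-u_o)+\frac{b-b_o}\ell\\
&\le(u-1)+\frac\ell h+\frac b\ell\\
&<\tfrac54\lambda+\frac\lambda\eta+(\eta-4\lambda)\big(1+\tfrac54\lambda\big).
\end{align*}
The last expression is convex in $\eta$. It equals $\frac54\lambda+\frac14$ at $\eta=4\lambda$ and $1-\frac12\lambda-5\lambda^2$ at $\eta=1$, so it is below $1$. Hence $\dbf(S,t)\le u_Rt+b_R\le t$, and (\ref{eq:j}) suffices.

Next let $d_o\le t\le d$. By (\ref{eq:ub}), $\lambda<1/4$ and $d=e(1+\lambda)$,
\[
\dbf(S,t)\le ut+b\le t+\tfrac{25}{16}\ell+\tfrac{21}{16}\ell<t+4\ell .
\]
Also $\dbf(\tau_j,t)\le c<h-4\ell\le t-4\ell$.

Finally, let $t>d$. By (\ref{eq:avg}) and (\ref{eq:j}),
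\begin{align*}
\dbf(S,t)&\le M(t-\ell)/e=M+(1+2\lambda)(t-d),\\
\dbf(\tau_j,t)&\le2c+(c/d)(t-d).
\end{align*}
Since $M+2c<M+e=2d$ and $c/d\le c/e<1-4\lambda$, the sum is at most $2t$.
\end{IEEEproof}

\section{Partitioned Scheduling on Multiprocessors}\label{sec:multi}

Algorithm~\ref{alg} takes the tasks in nondecreasing order of laxity, so the assumption of Section~\ref{sec:uni} holds whenever a task is inserted. We write $\tau(k)$ for the set currently assigned to processor $k$. The quantities $\ell$, $M$, $\alpha$, $\beta$, $\gamma$ and $c(\cdot)$ always refer to the task being inserted. All relocations happen offline, while the partition is being built. The algorithm never runs the coNP-hard exact test.

\begin{algorithm}[t]
\caption{Laxity-Monotonic Partitioning}\label{alg}
\textbf{Input:} tasks $\tau_1,\dots,\tau_n$ with $\ell_1\le\dots\le\ell_n$, and $m$ processors of speed $2$.
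\begin{algorithmic}[1]
\State $\tau(k)\gets\emptyset$ for $1\le k\le m$
\For{$i=1$ to $n$}
 \State $\tau_*=(e,d,p)\gets\tau_i$
 \If{$e\le2\ell$}
  \State find $k$ with $\gamma(\tau(k))<M$, or FAIL
  \State assign $\tau_*$ to $k$\label{ln:light}
 \EndIf
 \While{$\tau_*$ is unassigned}
  \State $K\gets\{k:\beta(\tau(k))<M\}$; FAIL if $K=\emptyset$
  \State $c\gets\min_{k\in K}c(\tau(k))$
  \If{$c\ge e/2$}
   \State assign $\tau_*$ to any $k\in K$\label{ln:big}
  \Else
   \State $\eps\gets\min\{1,(c+4\ell)/e\}$
   \State find $k$ such that $\tau(k)$ satisfies (\ref{eq:small}), or FAIL
   \If{$k\in K$ or $u_{\tau(k)}d+b_{\tau(k)}/2\le M$}
    \State assign $\tau_*$ to $k$\label{ln:mix}
   \Else
    \State move a task attaining the minimum $c$ to $k$\label{ln:move}
   \EndIf
  \EndIf
 \EndWhile
\EndFor
\State \Return $\tau(1),\dots,\tau(m)$
\end{algorithmic}
\end{algorithm}

\begin{theo}\label{th:main}
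Algorithm~\ref{alg} runs in polynomial time, and any partition it returns is schedulable by EDF on $m$ processors of speed $2$. It returns a partition whenever (\ref{eq:nec}) holds, and in particular whenever $\tau$ is feasible on $m$ unit-speed processors.
\end{theo}
\begin{IEEEproof}
We first show that every $\tau(k)$ stays safe. Line~\ref{ln:light} is justified by Lemma~\ref{lem:light}. The while loop is entered only when $e>2\ell$. Line~\ref{ln:big} is justified by the first assertion of Lemma~\ref{lem:low}.

Consider Line~\ref{ln:mix}. If $k\in K$, then $c\le c(\tau(k))$, so by the second assertion of Lemma~\ref{lem:low} a rejection would contradict (\ref{eq:small}). If $k\notin K$, then $\beta(\tau(k))\ge M$, so (\ref{eq:small}) gives $\alpha(\tau(k))<M$ and Lemma~\ref{lem:alpha} applies.

At Line~\ref{ln:move}, the moved task comes from a processor in $K$, whereas $k\notin K$. The receiving processor stays safe by Lemma~\ref{lem:move}, and the other one only loses a task.

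Next suppose that (\ref{eq:nec}) holds. While $\tau_*$ is unassigned, for every $t>\ell$ we have
\[
\sum_{k=1}^m\ff(\tau(k),t)\le mt-\ff(\tau_*,t)<mt .
\]
Evaluate this at $t=M$, integrate it over $[\ell,d]$, and, if $\ell>0$, integrate it over $[d,d+2\ell]$. We find that each of $\beta$, $\alpha$ and $\gamma$ sums to less than $mM$ over the processors. Hence $\alpha+\eps\beta$ sums to less than $(1+\eps)mM$. So all three searches succeed, and the algorithm does not fail.

Finally we bound the running time. A move takes a task from a processor in $K$, which remains in $K$, to a processor outside $K$, which remains outside. So the number of tasks on processors in $K$ drops by one, and each insertion involves fewer than $n$ moves. The integral of $w_j$ has a closed form, so $\alpha(\tau_j)$, $\beta(\tau_j)$ and $\gamma(\tau_j)$ each take $O(1)$ arithmetic operations and floors. We may assume $m\le n$. The total is then $O(n^3)$ operations, on numbers of polynomial bit length when the input is rational.
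\end{IEEEproof}

A folklore example supplies the matching lower bound.

\begin{theo}\label{th:opt}
Let $s_m$ be the infimum of the speeds at which every constrained-deadline task set feasible on $m$ processors can be partitioned on $m$ processors. Then
\[
2-\frac2{m+1}\le s_m\le2 .
\]
Hence $2$ is the least speedup factor that holds for all $m$, and it is attained in polynomial time.
\end{theo}
\begin{IEEEproof}
The upper bound is Theorem~\ref{th:main}. For the lower bound, take $m+1$ copies of the task $(m,m+1,m+1)$. Between consecutive release times and deadlines, give each job whose window is open a share $m/(m+1)$ of a processor. These shares can be realized on $m$ processors by the wrap-around rule \cite{McN59}, so the set is feasible. Any partition puts two tasks together, and their processor needs speed $2m/(m+1)$.
\end{IEEEproof}

Lemmas~\ref{lem:nec}, \ref{lem:sub} and \ref{lem:avg} use neither constrained deadlines nor safety. On their own, they give a bound for arbitrary deadlines that is below the bound $3-1/m$ of \cite{CC11} for every $m\ge3$.

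\begin{theo}\label{th:arb}
Every arbitrary-deadline task set feasible on $m$ processors can be partitioned, in polynomial time, so that EDF schedules it on $m$ processors of speed $s=(3+\sqrt5)/2$.
\end{theo}
\begin{IEEEproof}
Insert the tasks in nondecreasing order of laxity, maintaining $\ff(\tau(k),t)\le st$ for all $k$ and $t$. This is enough, since $\dbf\le\ff$.

Applying (\ref{eq:nec}) with small $t$ shows that at most $m$ tasks have laxity zero. Put them on different processors. Now let the next task have laxity $\ell>0$, and put $Y=2(s-1)\ell$. By (\ref{eq:nec}), some processor holds a set $S$ with
\[
\frac2Y\int_0^Y\varphi_S\le Y+2\ell=2s\ell .
\]
It can be found by exact computation in $\mathbb{Q}(\sqrt5)$. Since $(s-1)^2=s$, we have $2s\ell/Y=s-1$. So both lines of (\ref{eq:avg}) imply $\varphi_S(y)\le s\ell+(s-1)y$. The new task adds nothing to $\ff$ up to time $\ell$, and at most $y$ at time $\ell+y$. Assigning it to this processor therefore preserves the invariant.
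\end{IEEEproof}

For jobs, the speedup factor $2$ is derived in \cite{MZ26} by merging unit-speed processors in pairs. The next result shows that no such derivation is possible for tasks. It is in the spirit of an example in \cite{CBCB18}, which separates extra speed from extra processors; here the task set is feasible at unit speed.

\begin{theo}\label{th:machines}
For every $n$, there are $n$ constrained-deadline tasks that are feasible on two processors, although no two of them can share a unit-speed processor.
\end{theo}
\begin{IEEEproof}
Let $N=18n^2$. For $1\le k\le n$, set
\[
d_k=N^{2k},\qquad p_k=Nd_k,\qquad e_k=\Big(1-\frac1{4N}\Big)d_k .
\]
If $j<k$, then $\dbf(\tau_j,d_k)=e_jd_k/p_j>d_k/(4N)=\ell_k$. So $\tau_j$ and $\tau_k$ cannot share a unit-speed processor.

On two processors, use global fixed-priority scheduling, with smaller indices first. Assume inductively that $\tau_1,\dots,\tau_{k-1}$ run only within the windows of their jobs. A job of $\tau_k$ waits only while two of these tasks run.

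An interval of length $y\ge p_j$ meets at most $3y/p_j$ windows of $\tau_j$, and these have total length at most $3y/N$. Let $i<j<k$, so that $d_k\ge p_j$ and $d_j\ge p_i$. Applying this estimate twice shows that, within one window of $\tau_k$, the windows of $\tau_i$ and $\tau_j$ overlap for at most $9d_k/N^2$ time units. Summing over the fewer than $n^2/2$ pairs, the job waits at most $d_k/(4N)=\ell_k$ and so meets its deadline.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:con}

We have shown that doubling the processor speed fully compensates for partitioning constrained-deadline sporadic tasks, that no smaller constant does so for all $m$, and that the partition can be found in polynomial time. This closes the gap between $2$ and $2.5380$ for the best possible speedup factor.

The proof avoids the quantity $\rho$ by using a different algorithm. Ordering the tasks by laxity makes the forced-forward demand on each processor subadditive. Averages over a window then control the demand at all later times, and the cases they miss are repaired by relocating earlier tasks. The exact value of $\rho$, and with it the exact behavior of deadline-monotonic partitioning, is not settled here.

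Two further questions remain. For fixed $m$, the value $s_m$ lies between $2-2/(m+1)$ and $2$, and we do not know whether the lower bound is attained. For arbitrary deadlines, the optimal constant lies between $2$ and $(3+\sqrt5)/2$. Our proof of Theorem~\ref{th:main} does not extend directly to that case, because Lemma~\ref{lem:reject} uses the fact that a constrained-deadline task has at most $q$ deadlines before time $(q+1)d$.

\end{document}
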